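# On closed formulae for sequences associated to the invariant theory of simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting invariant tensors in the tensor powers of a representation gives a P-recursive sequence. For the seven-dimensional representation of $G_2$, Bostan, Tirrell, Westbury and Zhang expressed its generating function through Gaussian hypergeometric functions. We determine all irreducible representations of simple Lie algebras whose generating function can be built from linear differential equations of order two. In rank at least two there are exactly twenty, up to duality. We also prove that only finitely many remain when equations of any fixed order are allowed.

## 1. Introduction

Many classical counting sequences are dimensions of spaces of invariant tensors. Examples include rectangular Young tableaux, matchings with bounded crossings, and permutations with no long increasing subsequence. For a representation $V$ of a complex semisimple Lie algebra $\mathfrak g$, put
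$$\mathcal A_V(t)=\sum_{n\ge0}a_V(n)\,t^n,\qquad a_V(n)=\dim (V^{\otimes n})^{\mathfrak g}.$$
In rank one this series is algebraic [1, 8]. For the seven-dimensional representation of $G_2$, Bostan, Tirrell, Westbury and Zhang [7, 8] proved a recurrence with quadratic coefficients, conjectured by Mihailovs. They deduced a formula for $\mathcal A_V$ in terms of ${}_2F_1$. Formulae of the same kind are known for $\mathrm{End}(\mathbb C^3)$ and $\mathrm{End}(\mathbb C^4)$ [6]. We ask how far this phenomenon extends.

Call a function *$d$-solvable* if it can be built from rational functions by algebraic operations, integration, and solving linear differential equations of order at most $d$ (Definition 2.1). Any finite expression in Gaussian hypergeometric functions, elliptic integrals, Heun functions and elementary functions is 2-solvable. Our first result is a complete classification.

**Theorem 1.1.** *Let $V$ be a nontrivial irreducible representation of a simple Lie algebra of rank at least two. Then $\mathcal A_V$ is 2-solvable if and only if $V$ or its dual is one of the twenty representations in Figure 1.*

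| Type | Highest weights | Dimensions |
|---|---|---|
| $A_2$ | $\varpi_1,\ \varpi_1+\varpi_2,\ 3\varpi_1$ | 3, 8, 10 |
| $B_2$ | $\varpi_2,\ \varpi_1,\ 2\varpi_2$ | 4, 5, 10 |
| $G_2$ | $\varpi_1$ | 7 |
| $A_3$ | $\varpi_1,\ \varpi_2,\ 2\varpi_1,\ \varpi_1+\varpi_3,\ 2\varpi_2$ | 4, 6, 10, 15, 20 |
| $B_3$ | $\varpi_1,\ \varpi_3,\ \varpi_2,\ 2\varpi_3$ | 7, 8, 21, 35 |
| $C_3$ | $\varpi_1,\ \varpi_2,\ \varpi_3,\ 2\varpi_1$ | 6, 14, 14, 21 |

*Figure 1. The representations with a closed formula, in Bourbaki's numbering.*

For these representations we prove that a formula exists, but do not compute it. Our second result says that special functions of higher order never produce an infinite family.

**Theorem 1.2.** *Fix $d\ge1$. Up to isomorphism, there are only finitely many pairs $(\mathfrak g,V)$, with $\mathfrak g$ semisimple of rank at least two and $V$ faithful and irreducible, for which $\mathcal A_V$ is $d$-solvable.*

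A recurrence whose coefficients have degree at most $d$ gives an inhomogeneous differential equation of order at most $d$. Hence only finitely many of these sequences satisfy such a recurrence, whatever its length. For simple $\mathfrak g$ of rank at least two, a recurrence with quadratic coefficients, like that of Mihailovs, can occur only for the representations of Theorem 1.1. Irreducibility cannot be dropped, since adding a trivial summand is a binomial transform and preserves $d$-solvability.

The earlier obstructions that we know are of two kinds. The asymptotic factor $n^{-\dim\mathfrak g/2}$ of Biane [4] excludes algebraicity in even rank, but does not exclude hypergeometric formulae. Differential Galois groups of related series have been studied by computer, one operator at a time [5, 13].

Following Duistermaat and van der Kallen [11], we regard a constant term series as a period of the level sets of a Laurent polynomial, here the character of $V$. We compare two degenerations of these level sets. One is at the identity, which is the conifold point of Galkin [12], and the other is at infinity. The comparison bounds the rank. The main step then shows that suitable interior lattice points of the weight polytope obstruct solvability. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.1.

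## 2. Preliminaries

In this section we write $\mathcal A_V$ as an integral and state the results quoted from differential Galois theory and Hodge theory.

Let $V$ be faithful and irreducible with highest weight $\lambda$. Let $G\subset GL(V)$ be the corresponding connected group, of rank $r\ge2$, and put $w=r-1$. We write $\mathbb T\cong(\mathbb C^*)^r$ for a maximal torus, $K$ for its compact form, and $W$ for the Weyl group. The character lattice $\Lambda$ is generated by $\lambda$ and the roots.

Let $f$ be the character of $V$, let $P=\mathrm{conv}(W\lambda)$ be its Newton polytope, and put $c_0=\dim V$. On $\mathbb R_{>0}^r$, in logarithmic coordinates, $f$ is proper and strictly convex, with a nondegenerate minimum $c_0$ at $1$. On $K\setminus\{1\}$ we have $\operatorname{Re}f<c_0$.

Let $\Omega=\bigwedge dx_i/x_i$, and let CT denote the constant term. For a Laurent polynomial $g$ and $|c|>c_0$, put
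$$S_g(c)=\sum_{n\ge0}\mathrm{CT}(gf^n)\,c^{-n-1}=\frac1{(2\pi i)^r}\int_K\frac{g\,\Omega}{c-f}.\tag{1}$$
Weyl's integration formula gives $t\mathcal A_V(t)=S_\Delta(1/t)$, where $\Delta=|W|^{-1}\prod_\alpha(1-x^\alpha)$ and $\alpha$ runs over the roots. Note that $\mathrm{CT}(\Delta)=1$.

**Definition 2.1.** A function is *$d$-solvable* if it lies in a differential field obtained from $\mathbb C(t)$ in finitely many steps, without new constants. Each step is a finite algebraic extension, the adjunction of a primitive, or the adjunction of a basis of solutions of a homogeneous linear differential equation of order at most $d$ over the preceding field.

The next lemma is the Galois criterion of [20, 16], combined with Schlesinger's density theorem.

**Lemma 2.2.** *Let $y$ solve a Fuchsian equation, and let $\mathrm{Sol}(y)$ be the span of its analytic continuations. Consider the Lie algebra of the Zariski closure of the monodromy group on $\mathrm{Sol}(y)$. If $y$ is $d$-solvable, every simple quotient of this Lie algebra has a nontrivial representation of dimension at most $d$. For $d=2$ the converse holds.*

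Now let $H$ be a polarizable integral variation of Hodge structure of weight $w$ on a smooth algebraic curve, with types $(p,q)$ satisfying $0\le p,q\le w$. We use complex coefficients and write $\Theta$ for the operator acting by $p-q$ on type $(p,q)$. A *subvariation* is a flat $\Theta$-stable subspace. We use the following facts.

**(H1)** [9, 2] The monodromy representation is semisimple, and its isotypic components are subvariations. The Lie algebra of the Zariski closure of the monodromy group is semisimple and is normalized by $\Theta$.

**(H2)** [19] At a puncture, the local monodromy $T$ is quasi-unipotent. Let $N$ be the logarithm of its unipotent part. The limit mixed Hodge structure has a bigrading $I^{p,q}$, with $0\le p,q\le w$, preserved by the semisimple part $T^{ss}$. The operator $N$ has type $(-1,-1)$, and $N^k:I^{p,q}\to I^{p-k,q-k}$ is bijective when $p+q=w+k$. For large $y$, the filtration $e^{iyN}F_{\lim}$ is a polarized pure Hodge structure. These constructions respect tensor operations and subvariations.

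**(H3)** [19, 21] Let $\eta\neq0$ be a single-valued holomorphic section of $F^w$, of moderate growth near $c=\infty$. There are $\beta\in\mathbb Q$ and $0\le k\le w$ with the following properties:

- the Hodge norm satisfies $\|\eta\|^2\asymp|c|^{2\beta}\log^k|c|$;
- on sectors, the pairings of $\eta$ with flat sections are $O(|c|^\beta\log^w|c|)$;
- $e^{\pm2\pi i\beta}$ is an eigenvalue of $T^{ss}$ on $I^{w,k}$, where the sign depends only on conventions.

**(H4)** [18, 14] For a projective family with smooth total space, the cohomology of a special fibre surjects onto the local monodromy invariants, by a morphism of mixed Hodge structures. The vanishing cycle of an ordinary double point on a fibre of even dimension $w$ has type $(w/2,w/2)$ in the limit. For any algebraic family, singular or not, $N^{j+1}=0$ on $H^j$.

## 3. Sequences of arbitrary rank

Subsections 3.1 and 3.2 attach an irreducible local system to $\mathcal A_V$. Subsection 3.3 bounds the rank of a $d$-solvable pair, and Subsection 3.4 bounds its highest weight.

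### 3.1. Periods

Choose a smooth projective $W$-equivariant compactification $Z$ of $\mathbb T$, with simple normal crossing boundary $D$, on which $f$ extends to a morphism to $\mathbb P^1$. For general $c$, let $\bar X_c$ be the fibre over $c$, and put $X_c=\bar X_c\cap\mathbb T$. Let $H$ be the local system $H_w(\bar X_c)\cong H^w(\bar X_c)$, with intersection form $\langle\ ,\ \rangle$.

Put $\omega=\Omega/df$. Since $X_c$ is smooth and affine, a class in $H_w(X_c)$ is determined by its periods against the forms $g\omega$.

For real $c>c_0$, the sphere $\delta=X_c\cap\mathbb R^r_{>0}$ is the vanishing cycle of the point $1$. Put $R_g(c)=\int_\delta g\omega$. We identify fibres along a path just above $(c_0,\infty)$. Let $T_0$ and $T_\infty$ be the monodromies around $c_0$ and $\infty$, and let $N_0$ and $N$ be the logarithms of their unipotent parts. Then $T_0\delta=(-1)^r\delta$.

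Fix a smooth fan refining the normal fan of $P$. Each maximal cone $\sigma$ gives monomial coordinates $y$ in which
$$f=y^{-a}u(y).$$
Here the $a_i$ are positive integers, and $u$ is a polynomial with nonnegative coefficients and $u(0)=1$. The cubes $0<y_i\le1$ tile $\mathbb R^r_{>0}$. Write $\mathrm{CT}_\sigma$ for the constant term of an expansion at $y=0$.

The following is a standard computation with Mellin transforms.

**Lemma 3.1.** *For large $c$ there is an expansion $R_g(c)=\sum b_{\alpha,k}\,c^{\alpha-1}\log^kc$, with $\alpha\in\mathbb Q$ and $0\le k\le w$. The number $k!\,b_{\alpha,k}$ is the coefficient of $(s-\alpha)^{-k-1}$ in the meromorphic continuation of*
$$\int_{\mathbb R_{>0}^r}gf^{-s}\,\Omega=\int_{c_0}^\infty R_g(c)\,c^{-s}\,dc.\tag{2}$$
*Moreover,*
$$w!\,b_{\alpha,w}=\sum_\sigma\frac{\mathrm{CT}_\sigma(gf^{-\alpha})}{a_1\cdots a_r}.$$

*Proof.* Periods have regular singularities and quasi-unipotent monodromy, which gives the expansion. The term $c^{\alpha-1}\log^kc$ contributes the polar part $k!\,(s-\alpha)^{-k-1}$ to (2).

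On a cube, the integrand is $g\,y^{sa}u^{-s}\,dy/y$. The distribution $y^{z-1}dy$ on $[0,1]$ is meromorphic in $z$. Its poles are simple, and its residue at $z=-j$ extracts the $j$-th Taylor coefficient. Applying this in each variable shows that the poles of (2) have order at most $r$, with the stated coefficient in order $r$. ∎

For a proper face $E$ of $P$, let $f_E$ be the part of $f$ supported on $E$. Let $\ell_E$ be the supremum of those $s\le1$ for which $|f_E|^{-2s}$ is locally integrable on $\mathbb T$.

The polynomial $f_E$ is an irreducible character of a Levi subgroup, so it divides a sum of at most $|W|$ monomials. Restricting to a general line in logarithmic coordinates and using a Vandermonde determinant, we see that it vanishes everywhere to order less than $|W|$. The integrability threshold is at least the reciprocal of the multiplicity, so
$$\ell_E\ge1/|W|.\tag{3}$$
For vertices and edges $\ell_E=1$, because irreducible characters of $SL(2)$ have simple zeros.

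For a facet $E'$, let $\theta_{E'}$ be the linear form equal to $1$ on $E'$. Put $\theta=\max_{E'}\theta_{E'}$.

**Definition 3.2.** A point $m\in\Lambda$ is *admissible* if $\theta_{E'}(m)<\ell_E$ for every facet $E'$ and every face $E\subset E'$. It is a *witness* if, in addition, $m\ne0$ and $m/\theta(m)$ is not a vertex of $P$.

**Lemma 3.3.** *If $m$ is admissible, then $x^m\omega$ is holomorphic on $\bar X_c$, and*
$$J_m(s)=\int_{|c|>1}\|x^m\omega\|^2\,|c|^{-2s}\,d^2c$$
*converges for $s>\theta(m)$. If $m$ is a witness, then $J_m(s)=O\big((s-\theta(m))^{-w}\big)$ as $s\downarrow\theta(m)$.*

*Proof.* Read $\|\cdot\|$ as the $L^2$ norm on $X_c$. Up to a constant,
$$J_m(s)=\int_{|f|>1}|x^m|^2|f|^{-2s}|\Omega|^2.$$
We estimate this locally on the compact toric variety of our fan.

Consider a boundary point at which exactly $y_1,\dots,y_k$ vanish, and let $E$ be the corresponding face. There $x^m$ is a unit times $\prod_{i\le k}y_i^{-a_i\theta_i}$, where each $\theta_i$ is a convex combination of the numbers $\theta_{E'}(m)$ with $E'\supset E$.

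Choose $s_E>0$ with $\max\theta_i<s_E<\ell_E$, and put $s'=\min(s,s_E)$. Since $|f|>1$, we may replace $s$ by $s'$. On $y_1=\dots=y_k=0$, the function $u$ is a monomial times $f_E$. The semicontinuity theorem of Demailly and Kollár [10] says that local integrals of $|u|^{-2s_E}$, with $s_E$ below the threshold, stay bounded under small holomorphic perturbations of $u$. So the integral over $y_{k+1},\dots,y_r$ is bounded uniformly in the other variables. The local contribution is therefore
$$O\Big(\prod_{i\le k}(s'-\theta_i)^{-1}\Big).$$

This proves convergence. A square-integrable meromorphic form of top degree is holomorphic, which gives the first assertion.

As $s\downarrow\theta(m)$, only the factors with $\theta_i=\theta(m)$ are unbounded. If there are $r$ of them, then $r$ independent supporting hyperplanes of $P$ pass through $m/\theta(m)$, so this point is a vertex. ∎

In particular, $\omega$ is holomorphic.

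### 3.2. Monodromy

Let $H^u$ be the generalized $1$-eigenspace of $T_\infty$ on $H$. Unless another puncture is named, $I^{p,q}$ refers to the limit at infinity.

**Proposition 3.4.**

*(a) There is a rational cycle $\gamma\in H_w(X_c)$, fixed by $T_\infty$ and lying in the image of $N^w$, such that $(T_0-1)\gamma=\delta$. Its periods are $\int_\gamma g\omega=\kappa S_g+\text{polynomial}$, where $\kappa\ne0$ does not depend on $g$.*

*(b) The space $I^{w,w}(H^u)$ is a line, and $I^{w,k}(H^u)=0$ for $k<w$.*

*(c) The cycles $\gamma$ and $\delta$ generate the same local subsystem $L\subset H$. It is an irreducible rational subvariation, polarized by the intersection form up to sign. Moreover $\langle\gamma,\delta\rangle\ne0$.*

*(d) The monodromy representation $L$ is a subquotient of $\mathrm{Sol}(S_\Delta)$.*

*Proof.* (a) Let $\pi$ be $N^w$ composed with the projection onto the generalized $1$-eigenspace. It is a polynomial in $T_\infty$ with rational coefficients. We have $\mathrm{CT}_\sigma(gf^n)=\mathrm{CT}(gf^n)$ for $n\ge0$, so Lemma 3.1 shows that $\pi\delta$ has periods of the stated form.

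Near $1$, take holomorphic coordinates, real on $\mathbb R^r_{>0}$, in which $f=c_0+\sum z_i^2$. There $K$ is tangent to $i\mathbb R^r$. Deform $K$ so that it contains a small ball of $i\mathbb R^r$, keeping $\operatorname{Re}f<c_0$ away from $1$.

In (1), the complement of the ball contributes a function holomorphic at $c_0$. The ball is swept out by vanishing spheres, so it contributes a nonzero constant times
$$\int_{c_0-\varepsilon}^{c_0}\frac{R_g(s)\,ds}{c-s},$$
where $R_g$ has been continued to $s<c_0$. By the jump formula for Cauchy integrals, continuing $S_g$ around $c_0$ adds $\kappa'R_g$, with $\kappa'\ne0$ independent of $g$. Thus $(T_0-1)\pi\delta$ is a nonzero multiple of $\delta$. Rescale $\pi\delta$ to obtain $\gamma$.

(b) On $H^u$, (H2) and complex conjugation give
$$\sum_k\dim I^{w,k}=\sum_k\dim I^{0,k}.$$
The spaces $I^{0,k}$ are killed by $N$. By (H4), the right side is therefore at most $\dim H^w(Z_\infty,\mathcal O)$, where $Z_\infty\subset D$ is the reduced fibre at infinity.

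This group is a quotient of $H^w(D,\mathcal O)$. Since $Z$ is rational, the latter embeds in $H^r(Z,\mathcal O(-D))$, which is dual to $H^0(K_Z+D)=\mathbb C\Omega$. So the sum is at most one. On the other hand $\gamma\ne0$ in $H$, because $\omega$ is holomorphic and $\int_\gamma\omega\neq0$. Hence $N^w\ne0$ on $H^u$, which proves (b).

(c) By (b), $\pi$ has rank one on the semisimple module $H$. It is thus nonzero on exactly one irreducible summand $L$, which occurs with multiplicity one. This summand contains $\gamma$ and $\delta=(T_0-1)\gamma$, and $\delta\neq0$ because $R_1>0$. So $L$ is rational, and it is a subvariation by (H1). It lies in one Lefschetz summand and pairs nontrivially with $\omega$, so it is primitive.

The form $\langle\pi x,y\rangle$ is symmetric of rank one, and $\pi\delta\ne0$. Hence $\langle\pi\delta,\delta\rangle\neq0$.

(d) Let $B$ be the kernel of $H_w(X_c)\to H$. It is a quotient of $H^{w-1}(\bar X_c\cap D)$, so $N^wB=0$ by (H4).

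The submodule $M\subset H_w(X_c)$ generated by $\delta$ maps onto $L$, and also onto $\mathrm{Sol}(R_\Delta)$. Suppose that the kernel of the second map surjects onto $L$. Then $\mathrm{Sol}(R_\Delta)$ is a quotient of $M\cap B$, so it is killed by $N^w$. But $R_\Delta$ contains the term $c^{-1}\log^wc$, by Lemma 3.1.

That kernel therefore maps to zero in $L$. So $L$ is a quotient of $\mathrm{Sol}(R_\Delta)$, which lies in $\mathrm{Sol}(S_\Delta)$ by the proof of (a). ∎

Let $\mathfrak m$ be the Lie algebra of the Zariski closure of the monodromy group on $L$. It is semisimple and contains $N$ and $N_0$. By (d) and Lemma 2.2, if $\mathcal A_V$ is $d$-solvable then
$$\text{every simple factor of }\mathfrak m\text{ has a nontrivial representation of dimension at most }d.\tag{4}$$

The module $L$ need not be irreducible under $\mathfrak m$. We therefore consider the $\mathfrak m$-submodule $L'$ generated by $\gamma$. It is rational and $T_\infty$-stable. When discussing subvariations, we pass to a finite cover of the base on which all $\mathfrak m$-submodules are flat.

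**Lemma 3.5.**

*(a) Write an irreducible constituent of $L'$ as $\bigotimes V_i$, with $V_i$ a nontrivial module for a simple factor $\mathfrak m_i$. Let $w_i+1$ be the size of the largest Jordan block of $N$ on $V_i$. Then all $w_i\ge1$, and $\sum w_i=w$.*

*(b) On each isotypic component of $L'$, the operator $\Theta$ is a scalar plus an element of $\mathfrak m$ that acts nontrivially on each $V_i$. It has both $w$ and $-w$ as eigenvalues on each constituent. In particular, every $\mathfrak m$-submodule of $L'$ is a subvariation.*

*(c) The operator $T_\infty$ permutes the isotypic components of $L'$ transitively.*

*Proof.* The vector $\gamma\in N^wL$ has nonzero image in every irreducible quotient of $L'$. So $N^w\neq0$ on each constituent, which means that $\sum w_i=w$.

By (H1), $\Theta=\Xi+\Theta'$, where $\Xi\in\mathfrak m$ and $\Theta'$ commutes with $\mathfrak m$. Let $s_i$ be the difference between the extreme eigenvalues of $\Xi$ on $V_i$.

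The algebra $\mathrm{End}(V_i)$ is a block of the associative algebra generated by $\mathfrak m_i$, so it is a subvariation of $\mathrm{End}(L)$. Its types $(p,-p)$ satisfy $|2p|\le s_i$, and $(\operatorname{ad}N)^{2w_i}\ne0$ on it. By (H2), $s_i\ge2w_i$.

The eigenvalues of $\Theta$ lie in $[-w,w]$, so $\sum s_i\le2w$. Hence $s_i=2w_i$, and $\Theta'$ is scalar on the whole isotypic component in $L$.

Let $\mathfrak m_0$ be the sum of the simple factors that act nontrivially on $L'$ and in which $N$ has zero component. It is defined over $\mathbb Q$, and we have just seen that it has type $(0,0)$. Monodromy preserves a lattice and a definite form on it, so it acts through a finite group. Zariski density forces $\mathfrak m_0=0$. This proves (a) and (b).

Each $T_\infty$-orbit of isotypic components carries a nonzero component of $\gamma$, which lies in $N^wH^u$. That space is a line, so there is only one orbit. ∎

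**Lemma 3.6.** *Let $L_+\subset L'$ be a real $\mathfrak m$-submodule. Let $\gamma_-,\delta_-$ be the projections of $\gamma,\delta$ to its orthogonal complement in $L$. Then $\delta_-=0$ if either $\gamma_-=0$, or $r\le3$ and $\langle\gamma_-,\delta_-\rangle=0$. In particular, $\delta\in L'$.*

*Proof.* If $r$ is even, then $\delta=N_0\gamma$, so $\delta_-=N_0\gamma_-$. For $r=2$, the real form $\langle N_0x,x\rangle$ is semidefinite with kernel $\ker N_0$, by the polarization of the limit at $c_0$. This settles even $r$.

Let $r$ be odd. The vectors $\gamma_-$ and $\gamma_-+\delta_-$ lie in the images of $N^w$ and $(T_0NT_0^{-1})^w$ respectively, so both are isotropic. Hence
$$\langle\delta_-,\delta_-\rangle=-2\langle\gamma_-,\delta_-\rangle=0.$$
By (H4) and Lemma 3.5(b), $\delta_-$ is a real class of type $(w/2,w/2)$ for the polarized structure $e^{iyN_0}F_{\lim}$ at $c_0$. Such a class is isotropic only if it vanishes. ∎

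### 3.3. Bounding the rank

**Proposition 3.7.** *If $\mathcal A_V$ is $d$-solvable, then $r\le d$ for even $r$, and $r\le2d-1$ for odd $r$.*

*Proof.* By Jacobson–Morozov, choose a real $\mathfrak{sl}_2$-triple in $\mathfrak m$ containing $N$, with semisimple element $Y$ and $[Y,N]=2N$. The eigenvalues of $Y$ on $L$ lie in $[-w,w]$, and $Y\gamma=w\gamma$. Let $b$ be the largest eigenvalue of $\operatorname{ad}Y$ on $\mathfrak m$. By (4), $b\le2(d-1)$.

If $r$ is even, then $\langle N_0\gamma,\gamma\rangle\ne0$. So $N_0$ has a component of $Y$-weight $-2w$, and $b\ge2w$, as required.

For odd $r$ we must show that $b\ge w$. Put $\gamma'=T_0\gamma$ and $Y'=T_0YT_0^{-1}$. The parabolic subgroups defined by $Y$ and $Y'$ share a maximal split torus. Conjugating each element within its own parabolic subgroup, we may assume that $Y$ and $Y'$ commute, and still $Y\gamma=w\gamma$ and $Y'\gamma'=w\gamma'$.

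Both $\gamma$ and $\gamma'$ then have only nonnegative weights for $Y''=Y+Y'$. Their components $\gamma_0,\gamma_0'$ of $Y''$-weight zero have $Y$-weights $w$ and $-w$.

Take the polarized structure at $c_0$ used in Lemma 3.6. Its Weil operator $C$ fixes $\delta$ and induces a Cartan involution of $\mathfrak m_{\mathbb R}$. The parabolic subgroup of $Y''$ has a Levi factor stable under this involution. Hence there is a real element $v$ of its unipotent radical such that $C$ anticommutes with $vY''v^{-1}$.

Now $\delta=\gamma'-\gamma$ has only nonnegative weights for $vY''v^{-1}$. Since $C\delta=\delta$, it has weight zero. Therefore
$$v^{-1}\delta=\gamma_0'-\gamma_0.$$

Transport the Hodge structure by $v^{-1}$. Its grading operator satisfies $\Theta\gamma_0=\Theta\gamma_0'$. Since $\Theta$ normalizes $\mathfrak m$, it changes $Y$-weights by at most $b$. If $b<w$, one side has only positive weights and the other only negative weights, so both vanish. Then $\gamma_0$ and $\gamma'_0$ are real isotropic classes of type $(w/2,w/2)$, so they are zero. This contradicts $\delta\neq0$. ∎

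### 3.4. Bounding the highest weight

The next proposition is the obstruction behind both theorems.

**Proposition 3.8.** *If $m$ is a witness, then for some $k<w$ the number $e^{\pm2\pi i\theta(m)}$ is an eigenvalue of $T_\infty^{ss}$ on $I^{w,k}(L')$.*

*Proof.* Let $\eta$ be the orthogonal projection to $L'$ of the class of $x^m\omega$. It is a single-valued section of $F^w$ near infinity. Since $\delta\in L'$, its period over $\delta$ is $R_{x^m}>0$. Let $\beta$ and $k$ be as in (H3).

For $g=x^m$, the integrand of (2) is positive. On a suitable cube it contains a factor $y_i^{a_i(s-\theta(m))}dy_i/y_i$, so the integral diverges at $s=\theta(m)$. Hence $\beta\ge\theta(m)-1$.

On the other hand $\|\eta\|\le\|x^m\omega\|$, so for some large $x_0$,
$$J_m(s)\ge\text{const}\cdot\int_{x_0}^\infty x^{2\beta+1-2s}\log^kx\,dx.$$
Convergence for all $s>\theta(m)$ forces $\beta=\theta(m)-1$. The right side then grows like $(s-\theta(m))^{-k-1}$, and Lemma 3.3 gives $k+1\le w$. ∎

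*Proof of Theorem 1.2.* By Proposition 3.7 we may fix $\mathfrak g$. Suppose that $\mathcal A_V$ is $d$-solvable.

By (4) and Lemma 3.5(a), a constituent of $L'$ has at most $w$ tensor factors $V_i$, for Lie algebras from a finite list. On each $V_i$, a nonzero nilpotent element has Jordan blocks of size at most $w+1$. This bounds the highest weight of $V_i$, because every fundamental weight takes a positive integer value on the dominant semisimple element of a nonzero $\mathfrak{sl}_2$-triple.

So the constituents have bounded dimension. As $L'$ is cyclic, each occurs with multiplicity at most its dimension. The isotypic components of $L'$ therefore have dimension at most some integer $C_0=C_0(d,r)$.

Let $e$ be the number of these components. By Lemma 3.5(c), we can index them as $L_j$, $j\in\mathbb Z/e$, with $T_\infty L_j=L_{j+1}$. This has two consequences.

1. The eigenvalues of $T_\infty$ on $L'$ lie in at most $C_0$ cosets of the group of $e$-th roots of unity.
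2. If $\zeta^e=1$, the operator acting by $\zeta^j$ on $L_j$ preserves the bigrading and multiplies the eigenvalues of $T^{ss}_\infty$ by $\zeta^{-1}$. By Proposition 3.4(b), no $e$-th root of unity is then an eigenvalue on $I^{w,k}(L')$ with $k<w$.

In the root lattice of each simple factor of $\mathfrak g$, fix two nonproportional dominant vectors, or the positive root if the factor has rank one. The polytope $P$ is the product of the polytopes of the factors. Each of these contains a ball about $0$ whose radius is proportional to the length of the corresponding component of $\lambda$. Hence, for all but finitely many $\lambda$, one of the fixed vectors $m$ lies on no ray through a vertex of $P$ and satisfies
$$\theta(m)<\frac1{C_0|W|}.$$

By (3), the points $m,2m,\dots,C_0m$ are then witnesses. By Proposition 3.8, the numbers $e^{\pm2\pi ij\theta(m)}$ with $0\le j\le C_0$ are eigenvalues on $L'$. By the first consequence, two of them lie in the same coset. So $e\,\theta(jm)\in\mathbb Z$ for some $1\le j\le C_0$. Proposition 3.8 for the witness $jm$ now contradicts the second consequence. ∎

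## 4. Sequences of rank two and three

From now on $\mathfrak g$ is simple. By Proposition 3.7, 2-solvability requires $r\le3$. Subsection 4.1 reduces Theorem 1.1 to twenty-nine highest weights, up to duality. Subsections 4.2 and 4.3 eliminate nine of them, and Subsection 4.4 treats the other twenty.

**Lemma 4.1.** *Suppose that $\mathcal A_V$ is 2-solvable. Then every constituent of $L'$ is self-dual, of dimension $2$ if $r=2$, and of dimension $3$ or $4$ if $r=3$. On each constituent, $h^{w,0}=\operatorname{rank}N^w=1$. Consequently there is no witness.*

*Proof.* All simple factors of $\mathfrak m$ are $\mathfrak{sl}_2$, so the constituents are $\bigotimes\mathrm{Sym}^{w_i}\mathbb C^2$ with $\sum w_i=w$. The first two assertions follow from Lemma 3.5. They imply $I^{w,k}(L')=0$ for $k<w$, so Proposition 3.8 excludes witnesses. ∎

### 4.1. Lattice points

In rank two, every interior lattice point of $P$ is admissible. In rank three we need a sharper bound than (3).

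**Lemma 4.2.** *Let $r=3$, and let $E$ be a facet whose Levi subgroup has Weyl group of order $2h$, where $h\in\{2,3,4\}$. Then $\ell_E\ge2/h$.*

*For $h>2$, the inequality is strict if the highest weight of $f_E$ has a zero Dynkin label. It is also strict if $h=4$ and the labels on the short and long simple roots are $(1,1)$ or $(2,1)$. For the representation $\mathrm{Sym}^3\mathbb C^4$ of $Sp(4)$, we have $\ell_E=1$.*

*Proof.* We work on the rank two torus. The character divides the Weyl numerator $A=\sum_\tau\operatorname{sgn}(\tau)x^{\tau\nu}$, where $\nu$ is the highest weight plus $\rho$. Near a point $t$, take logarithmic coordinates $z,z'$ along the two isotropic directions. Then
$$A=\sum_{j=1}^{2h}\epsilon_j\exp\big(a_jz+\kappa z'/a_j\big),$$
where $\kappa\ne0$, the $a_j$ are distinct and nonzero, and the $\epsilon_j$ are the numbers $\operatorname{sgn}(\tau)t^{\tau\nu}$.

Put $\mu_l=\sum\epsilon_ja_j^l$. The coefficient of $z^iz'^{\,j}$ in $A$ is $\kappa^j\mu_{i-j}/(i!\,j!)$. Suppose that $A(t)=0$, and let $p,q\ge1$ be minimal with $\mu_p\neq0$ and $\mu_{-q}\ne0$. By Vandermonde, $2h$ consecutive $\mu_l$ cannot vanish, so $p+q\le2h$. Moreover,
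$$A=\text{unit}\cdot z^p+\text{unit}\cdot z'^{\,q}.$$
The integrability threshold of this germ is $\min(1,1/p+1/q)\ge2/h$.

Suppose that $h>2$ and that $f_E$ has threshold exactly $2/h$ at $t$. Then $p=q=h$, and $f_E$ vanishes on all $h$ branches of $A$. So the Weyl denominator is nonzero at $t$, that is, $t$ is regular.

The equations $\mu_l=0$ for $|l|<h$ determine the $\epsilon_j$ up to a common factor, and they also hold at the identity. Thus $t^{\tau\nu}$ does not depend on $\tau$. It follows that $t^{(l+1)\alpha}=1$ whenever $\alpha$ is conjugate to a simple root with label $l$.

A zero label now contradicts regularity. For $h=4$, let $\alpha,\alpha'$ be orthogonal short roots. Labels $(1,1)$ give $t^\alpha=t^{\alpha'}=-1$. Labels $(2,1)$ show that the order of $t^{\alpha-\alpha'}$ divides both $3$ and $2$. In either case $t^{\alpha-\alpha'}=1$, again contradicting regularity.

Finally, the character of $\mathrm{Sym}^3\mathbb C^4$ is $(X+Y)(X^2+Y^2-3)$, with $X=x+1/x$ and $Y=y+1/y$. Its zero set is the union of the smooth curves $y=-x$, $xy=-1$ and $X^2+Y^2=3$. These meet transversally, with no triple point. ∎

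To search for witnesses, we use the following coordinates of a weight.

- In type $A_2$, the weight $a\varpi_1+b\varpi_2$ has coordinates $(2a+b,\ a+2b)$.
- In type $G_2$, it has coordinates $(2a+3b,\ a+2b)$.
- In type $A_3$, the weight $a\varpi_1+b\varpi_2+c\varpi_3$ has coordinates $(3a+2b+c,\ a+2b+c,\ a+2b+3c)$.
- In types $B$ and $C$, we write weights in the usual orthogonal basis, and the coordinates are the partial sums of the entries.

These are proportional to the coefficients on the simple roots. For dominant $m$, let $\theta_i$ be the ratio of the $i$-th coordinates of $m$ and $\lambda$. By Lemma 4.2, $m$ is admissible if $(\theta_i)$ is strictly below $(1,1)$ in rank two, below $(\frac23,1,\frac23)$ in type $A_3$, and below $(\frac12,1,\frac23)$ in types $B_3$ and $C_3$.

Each row of Figure 2 is a class of weights modulo the root lattice, up to duality. For a nonzero dominant $\lambda$ in that class and not in the second column, we take $m$. If $\lambda$ is proportional to $m$, we take $m'$ instead. The bounds follow by minimizing each coordinate of $\lambda$.

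| Type | Exceptional $\lambda$ | $m$; bound on $(\theta_i)$ | $m'$; bound on $(\theta_i)$ |
|---|---|---|---|
| $A_2$ | $\varpi_1,\ 2\varpi_2$ | $\varpi_1$; $(\frac25,\frac14)$ | $\varpi_2$; $(\frac15,\frac12)$ |
| $A_2$ | $\varpi_1+\varpi_2,\ 3\varpi_1,\ 3\varpi_2,\ 2\varpi_1+2\varpi_2$ | $\varpi_1+\varpi_2$; $(\frac12,\frac12)$ | $3\varpi_1$; $(\frac23,\frac13)$ |
| $B_2$ | $(1,0),(1,1),(2,0)$ | $(1,0)$; $(\frac12,\frac13)$ | $(1,1)$; $(\frac13,\frac23)$ |
| $B_2$ | $(\frac12,\frac12)$ | $(1,0)$; $(\frac23,\frac12)$ | not needed |
| $G_2$ | $\varpi_1,\ 2\varpi_1$ | $\varpi_1$; $(\frac23,\frac12)$ | $\varpi_2$; $(\frac12,\frac23)$ |
| $A_3$ | $\varpi_1$ | $\varpi_3$; $(\frac13,\frac13,\frac35)$ | $\varpi_2$; $(\frac23,\frac23,\frac29)$ |
| $A_3$ | $\varpi_2,\ 2\varpi_1,\ 2\varpi_3$ | $\varpi_2$; $(\frac13,\frac12,\frac13)$ | $\varpi_1+\varpi_3$; $(\frac23,\frac13,\frac23)$ |
| $A_3$ | $\varpi_1+\varpi_3,\ 2\varpi_2,\ 2\varpi_1+2\varpi_3,\ 4\varpi_1,\ 2\varpi_1+\varpi_2$, and duals | $\varpi_1+\varpi_3$; $(\frac12,\frac12,\frac12)$ | $2\varpi_2$; $(\frac13,\frac23,\frac13)$ |
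| $B_3$ | $(1,0,0),(1,1,0),(1,1,1),(2,0,0)$ | $(1,0,0)$; $(\frac12,\frac13,\frac13)$ | $(1,1,0)$; $(\frac13,\frac23,\frac23)$ |
| $B_3$ | $(\frac12,\frac12,\frac12)$ | $(\frac12,\frac12,\frac12)$; $(\frac13,\frac12,\frac35)$ | $(1,0,0)$; $(\frac23,\frac13,\frac29)$ |
| $C_3$ | $(1,0,0),(1,1,1)$ | $(1,0,0)$; $(\frac12,\frac13,\frac13)$ | $(1,1,0)$; $(\frac13,\frac23,\frac23)$ |
| $C_3$ | $(1,1,0),(2,0,0),(2,2,0)$ | $(1,1,0)$; $(\frac12,\frac23,\frac12)$ | $(2,0,0)$; $(\frac23,\frac13,\frac13)$ |

*Figure 2. Witnesses in ranks two and three.*

A threshold is attained only in the following cases: $3\varpi_3$ and $3\varpi_2$ in type $A_3$; $(3,0,0)$ and the weights with first entry $2$ in types $B_3$ and $C_3$; and $(4,4,0)$ in type $C_3$. In each case the Levi highest weight has a zero label, except for $\lambda=(2,2,1)$. There the labels are $(2,1)$ in type $B_3$ and $(1,1)$ in type $C_3$.

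A threshold is exceeded only for $(\frac32,\frac32,\frac32)$ in type $B_3$ and $(3,3,0)$ in type $C_3$. In both cases the facet carries $\mathrm{Sym}^3\mathbb C^4$.

Lemma 4.2 covers all these cases, so every nonexceptional $\lambda$ has a witness. Up to duality, the exceptional weights are the twenty of Figure 1 and the nine treated next.

### 4.2. Doubled weights

**Proposition 4.3.** *Let $\lambda=2\nu$, where $\nu$ is either $\varpi_2$ in type $A_2$, or the dominant short root in one of the types $A_2,B_2,G_2,A_3,B_3,C_3$. Then $\mathcal A_V$ is not 2-solvable.*

*Proof.* In these seven cases, the interior lattice points of $P$ are $0$ and the orbit $W\nu$. The vector $\nu$ is primitive in $\Lambda$, and its nonzero labels equal $1$. Put $g=\sum_{m\in W\nu}x^m$. The point $\nu$ is admissible, by Lemma 4.2 in rank three, so $g\omega$ is holomorphic.

By adjunction on the toric variety of $P$, every holomorphic $w$-form on $\bar X_c$ is $\omega$ times a polynomial supported in the interior of $P$. The group $W$ acts by the sign character on $\omega$ and on $\delta$, hence on $L$. Thus $h^{w,0}(L)\le2$.

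Assume that $\mathcal A_V$ is 2-solvable. By Lemma 4.1, $L'$ has at most two constituents.

*Step 1: $\langle T_\infty N^w\delta,\delta\rangle=0$.* Near the origin of the chart $\sigma$, replace $y_1$ by $y_1u^{-1/a_1}$, so that $f=y^{-a}$. A small torus $|y_i|=\varepsilon_i$ fibres over a circle by the map $z=y^{-a/2}$. Let $\tau_\sigma(z)\subset X_{z^2}$ be the fibre. By Fubini and Cauchy's formula, the period of any form $g'\omega$ over $\tau_\sigma(z)$ is a fixed nonzero constant times
$$\sum_{\alpha\in\frac12\mathbb Z}\mathrm{CT}_\sigma(g'f^{-\alpha})\,z^{2\alpha-2}.$$
No other $\alpha$ contributes to the formula of Lemma 3.1, as $\nu$ is primitive. So $N^w\delta$ is a linear combination of the cycles $\tau_\sigma(\sqrt c)$. Then $T_\infty N^w\delta$ is a combination of the cycles $\tau_\sigma(-\sqrt c)$, which are disjoint from $\delta$.

*Step 2: $\delta$ lies in one constituent.* Suppose that $L'=L_1\oplus L_2$. These modules are not isomorphic, since otherwise the vector $\gamma\in N^wL'$ would generate an irreducible module. Being self-dual, they are orthogonal. They are real, because a nonzero subvariation cannot be orthogonal to its conjugate.

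By Lemma 3.5(c), $T_\infty$ exchanges the components $\gamma_1,\gamma_2$ of $\gamma$. On $L_j$ the symmetric form $\langle N^wx,y\rangle$ has rank one, so $N^wx=\kappa\langle\gamma_j,x\rangle\gamma_j$, with the same $\kappa\neq0$ for both $j$. Step 1 now reads
$$2\kappa\,\langle\gamma_1,\delta\rangle\langle\gamma_2,\delta\rangle=0.$$
By Lemma 3.6, $\delta$ lies in $L_1$ or in $L_2$.

*Step 3: a contradiction.* The projections of $\omega$ and $g\omega$ to the constituent containing $\delta$ are sections of one line bundle. So $R_g/R_1$ is invariant under $T_\infty^2$. It is a rational function of $\log c$ with Puiseux series as coefficients, so this invariance makes it a Puiseux series in $1/c$.

Put $\varphi=gf^{-1/2}-1$. On each closed cube this function is analytic and vanishes at the origin. On a coordinate axis it vanishes identically, unless the axis corresponds to an edge of $P$. In that case it equals
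$$\frac{1+\xi}{\sqrt{1+\xi+\xi^2}}-1>0,$$
where $\xi$ is a positive power of the coordinate. As in Lemma 3.1, the integral $\int_{\mathbb R^r_{>0}}\varphi f^{-s}\Omega$ therefore has a pole of order exactly $w$ at $s=0$, with leading coefficient
$$\sum_\sigma\sum_i\frac1{\prod_{j\ne i}a_j}\int_0^1\varphi(0,\dots,y_i,\dots,0)\,\frac{dy_i}{y_i}>0.$$
Thus $c^{-1/2}R_g-R_1\sim\kappa_1c^{-1}\log^{w-1}c$, while $R_1\sim\kappa_2c^{-1}\log^wc$, with $\kappa_1,\kappa_2>0$. It follows that
$$c^{-1/2}R_g/R_1-1\sim\frac{\kappa_1}{\kappa_2\log c},$$
which is impossible for a Puiseux series. ∎

### 4.3. Quartic surfaces

**Proposition 4.4.** *In type $A_3$, the series $\mathcal A_V$ is not 2-solvable for $\lambda=4\varpi_1$ or for $\lambda=2\varpi_1+\varpi_2$.*

*Proof.* Here $\mathbb T$ is the torus of $\mathbb P^3$, and $f=Q/e_4$, where the $e_i$ are the elementary symmetric polynomials. Respectively,
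$$Q=e_1^4-3e_1^2e_2+e_2^2+2e_1e_3-e_4,\qquad Q=e_1^2e_2-e_2^2-e_1e_3+e_4.$$
We show that $\dim L=5$. This suffices: by Clifford's theorem all $\mathfrak m$-constituents of $L$ have the same dimension, and Lemma 4.1 would make it $3$ or $4$.

We first list the critical points of $f$, up to permutation of the coordinates.

*Distinct coordinates.* Normalizing $e_4=1$ and differentiating in $e_1,e_2,e_3$ gives $e_1=e_2=e_3=0$. This is an orbit of six points, with value $-1$ in the first case and $1$ in the second.

*Points $(1,1,b,b)$.* Put $v=b+1/b$. In the first case $f=5v^2+8v-1$. This gives orbits of sizes $1,3,6$, with values $35,\ 3,\ -21/5$. In the second case $f=3(v+2)^2-3$. This gives one point with value $45$, and three points with value $-3$ and Milnor number at least $3$.

*Points $(1,1,y,z)$ with $y\neq z$.* Put $s=y+z$ and $q=yz$. In the first case
$$f=\frac{s^4+2s^3+3s^2+4s+5}{q}-(3s^2+4s+3)+q.$$
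Eliminating $q$ from $f_s=f_q=0$ gives
$$(s^3+2s+2)(5s^3+18s^2+24s+8)=0.$$
The first cubic gives three orbits of size $4$, and the second gives three orbits of size $12$. The critical values are $-(5s^3+12s^2+11s+2)/(3s+2)$. The cubics are irreducible, and comparing coefficients of $s^3$ and $s^2$ shows that these values are irrational. The discriminants are $-140$ and $-8640$, so the two cubic fields are not isomorphic. Hence the six values are distinct.

In the second case
$$f=\frac{2s^3+4s^2+6s+3}{q}+s^2-2s-1-q,$$
and elimination gives
$$(2s^2+s+2)(s+1)(s^2+3s+6)=0.$$
The three factors give $8$, $12$ and $24$ points, with values $\frac98(1\pm\sqrt{-15})$, $0$ and $\frac12(1\pm\sqrt{-15})$.

Counted with multiplicity, there are thus at least $64$ and $60$ critical points, and each critical value carries a single $W$-orbit. The normalized volumes of $P$ are also $64$ and $60$. By Bernstein's theorem [3], the count is at most the normalized volume, with equality only if no face polynomial has a singular zero in the torus. So all critical points are nodes, except for the three points with value $-3$ in the second case, which have type $A_3$.

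Consider the quartics $\Sigma_c=\{Q=ce_4\}$. Their four coordinate plane sections do not depend on $c$. They are smooth, by the statement on faces and because $Q$ has simple zeros on the coordinate lines. So every $\Sigma_c$ is smooth outside $\mathbb T$.

For smooth $\Sigma_c$, Griffiths' residue description identifies the graded sign part of $H^2(\Sigma_c)$ with the $W$-invariants of the Jacobian ring in degrees $0,4,8$. There are five symmetric quartics, and the Jacobian ideal contains a two-dimensional space of them. So the sign part has dimension $1+3+1=5$.

Write it over $\mathbb Q$ as $L\oplus M$, with $M$ orthogonal to $L$. Since $h^{2,0}=1$, the periods of $\omega$ vanish on $M$.

At an orbit of nodes, the sign part of the vanishing homology has dimension at most one. If it is nonzero, $\omega$ has nonzero period on it.

At an $A_3$ point, the Milnor algebra is $\mathbb C[\xi]/(\xi^3)$, and the stabilizer acts through $\xi\mapsto\pm\xi$. The minus sign comes from $b\mapsto1/b$. The sign part is dual to the span of $\omega$ and $\xi^2\omega$, and has monodromy eigenvalues $\pm i$. It is therefore irreducible over $\mathbb Q$, and $\omega$ does not vanish on it.

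In both cases the image of the vanishing homology meets $M$ trivially. So every finite local monodromy is trivial on $M$, and $M$ is globally invariant.

By the global invariant cycle theorem [9], $M$ comes from $H^2(Z)$. As $Z$ is rational and $\mathrm{Pic}(\mathbb T)=0$, that group is spanned by boundary divisors. So $M$ lies in the span of the four plane sections, whose common class is $W$-invariant. Hence $M=0$. ∎

### 4.4. Closed formulae

It remains to show that formulae exist. In rank three we use symplectic automorphisms to force a large Picard number, as in [15].

**Proposition 4.5.** *The series $\mathcal A_V$ is 2-solvable for every representation in Figure 1.*

*Proof.* By Proposition 3.4(a) and Lemma 2.2, it suffices to prove two things. First, $\dim L\le2$ in rank two and $\dim L\le4$ in rank three. Then $\mathfrak m$ is a semisimple subalgebra of $\mathfrak{sl}_2$ or of $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Second, the other composition factors of the module generated by $\gamma$ in $H_w(X_c)$ have finite monodromy.

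In rank two, $0$ is the only interior lattice point of $P$. So $\bar X_c$ has only one holomorphic form up to scalars, and $\dim L\le2$. The kernel $B$ is spanned by loops around the punctures, which monodromy permutes.

In rank three, $P$ is reflexive with respect to $\Lambda$, except for the adjoint representation of $B_3$. In that case $P$ lies in the reflexive cube $[-1,1]^3$ and meets all its facets. Let $Y_c$ be the closure of $X_c$ in the toric variety of this reflexive polytope.

The surface $Y_c$ is an ample anticanonical Cartier divisor. It is connected, it has $H^1(\mathcal O)=0$, and $\omega$ generates its dualizing sheaf. Since $\omega$ is holomorphic on a resolution, $Y_c$ is normal with at most rational double points. Its minimal resolution $\Sigma$ is therefore a K3 surface.

Each curve in $\Sigma\setminus X_c$ is rational or birational to a component of the base locus, which does not depend on $c$. The kernel of $H_2(X_c)\to H_2(\Sigma)$ is a quotient of $H^1(\Sigma\setminus X_c)$, so its composition factors have finite monodromy.

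The module generated by $\gamma$ in $H_2(\Sigma)$ is isomorphic to $L$. For very general $c$ it is orthogonal to the Néron–Severi group, because the latter has finite monodromy.

The lattice automorphisms of determinant one that preserve $f$ act faithfully on $\Sigma$. They fix $\omega$ and $\delta$, and hence fix $L$ pointwise. If $V$ is self-dual, they include the rotation group $\mathfrak S_4$ of the cube. For the weights $\varpi_1$ and $2\varpi_1$ of $A_3$, they include the alternating group $\mathfrak A_4$.

Symplectic automorphisms of orders $2,3,4$ have $8,6,4$ fixed points [17], so their traces on $H^2(\Sigma)$ are $6,4,2$. The invariant subspaces of $\mathfrak S_4$ and $\mathfrak A_4$ therefore have dimensions
$$\frac{22+9\cdot6+8\cdot4+6\cdot2}{24}=5,\qquad\frac{22+3\cdot6+8\cdot4}{12}=6.$$

The pullback of the ample class is invariant and algebraic, which gives $\dim L\le4$ in the self-dual cases. In the other two cases, the toric varieties are $y_0^4=y_1y_2y_3y_4$ in $\mathbb P^4$ and $y_0^2=y_1y_2y_3y_4$ in $\mathbb P(2,1,1,1,1)$. They are singular along curves, so the ample Cartier divisor $Y_c$ is singular. The sum of the exceptional curves of $\Sigma$ is then a second invariant algebraic class, independent of the first. Again $\dim L\le4$. ∎

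*Proof of Theorem 1.1.* If $\mathcal A_V$ is 2-solvable, then $r\le3$ by Proposition 3.7. By Lemma 4.1 there is no witness, so $\lambda$ or its dual is exceptional in Figure 2. Propositions 4.3 and 4.4 remove the exceptional weights outside Figure 1. The converse is Proposition 4.5. ∎
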